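\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ZWone}{\textnormal{Zero-Wait-1}}
\newcommand{\ZWtwo}{\textnormal{Zero-Wait-2}}
\newcommand{\Wone}{\textnormal{Wait-1}}

\title{A Short Derivation of the Average Age of Information under Two-Way Delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a slotted status update system in which a sink obtains samples by sending requests to a remote sampler, and both requests and updates pass through geometric servers. Moltafet, Leinonen, Codreanu, and Yates found the average age of information (AoI) of this system under the pipelined $\ZWtwo$ policy, which keeps two requests active at all times. We give a short proof of their theorem. We start from the known fact that the stationary AoI is distributed, up to one slot, as the time until the next sample to be taken reaches the sink. This time consists of two service times and at most two stalls, and a balance equation of a three-state Markov chain shows that the two stalls are equally likely. The formula follows without any second moment or correlation term. The proof covers all service rates and does not assume ergodicity. The same decomposition also gives the average AoI under the $\ZWone$ and $\Wone$ policies.
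\end{abstract}

\section{Introduction}
A monitor that pulls data from a remote sensor pays for delay twice: its request must reach the sensor, and the sample must travel back. The freshness of the monitor's data is commonly measured by the age of information (AoI), the time since the newest delivered sample was taken \cite{KYG,survey}. One way to reduce the AoI is to issue a request before the previous one has been answered, at the risk that samples grow old in a queue.

Moltafet, Leinonen, Codreanu, and Yates \cite{MLCY} quantified this tradeoff for geometric service times with mean $1/\gamma$ on the request link and $1/\mu$ on the update link. Their main analytical result \cite[Theorem~3]{MLCY} is a closed form for the average AoI under the $\ZWtwo$ policy. Their proof expresses the area under the age curve through the interarrival time $I$ and the system time $T$ of an update. It then evaluates $\E[I]$, $\E[I^2]$, and $\E[IT]$. Because $I$ and $T$ are dependent, the last term requires a four-case analysis of two consecutive updates and a conditional mean service time. Stationarity and ergodicity are assumed.

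\subsection{Contributions}
Our main contribution is a simpler proof of this theorem. Let $\pi_2$ be the stationary probability that the sampler holds two updates. We obtain the formula directly in the form
\begin{equation}\label{eq:intro}
\Delta^{\ZWtwo}=\frac1\gamma+\frac1\mu-1+\frac{2\pi_2}{\mu}.
\end{equation}
Seen from a fixed slot, the next sample needs one service on each link. In addition, it can be stalled once before its request is issued and once in the sampler buffer. Each stall occurs with probability $\pi_2$ and then lasts $1/\mu$ slots on average.

The whole calculation consists of two balance equations and the probability that one server finishes before the other. None of $\E[I]$, $\E[I^2]$, and $\E[IT]$ is needed. The proof is contained in Sections~\ref{sec:aoi} and~\ref{sec:zw2}, together with Appendix~\ref{app:erg}, which replaces the ergodicity assumption of \cite{MLCY} by a proof.

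As by-products, we recover the other two closed forms of \cite{MLCY}, for the $\ZWone$ and $\Wone$ policies. The optimal control part of \cite{MLCY} is not treated here.

\subsection{Organization}
Section~\ref{sec:related} reviews earlier work. Section~\ref{sec:model} sets up the model and reduces the average AoI to two mean stall times, which Section~\ref{sec:analysis} evaluates for each policy. Section~\ref{sec:num} gives a numerical illustration, and Section~\ref{sec:concl} concludes.

\section{Related Work}\label{sec:related}
The area method used in \cite{MLCY} goes back to \cite{KYG}. It was applied to queues with small buffers, including M/M/1/2, in \cite{CCE}. Other general tools are stochastic hybrid systems \cite{YK}, which lead to linear equations for the ages of the stored packets, and the formula of \cite{IMTT}, which relates the AoI distribution to those of the delay and the peak AoI. See \cite{survey} for an overview.

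Under $\ZWtwo$, the sampler behaves as a Ber/Geo/1/2 queue, up to the convention for simultaneous events. The work \cite{Zhang} analyzed such a queue by solving for the stationary law of a three-dimensional age process. The work \cite{Cao} characterized the AoI distribution of slotted G/G/1/$C$ queues by two recursions for age transforms. For systems with queues in both directions, \cite{Wang} studied scheduling with delayed acknowledgments, and \cite{YMS} studied a variant of the model of \cite{MLCY} in which waiting packets can be replaced.

Apart from \cite{MLCY}, the works closest to ours are those that look forward in time to study age. The authors of \cite[Lemma~1]{CAG} observed, for periodic arrivals, that the AoI at time $t$ exceeds $d$ exactly when the first packet generated since $t-d$ has not been delivered by $t$. They used this to bound AoI tails from above. In \cite[Section~V-A]{Cao}, the same equivalence and the resulting equality in distribution are stated for finite-capacity queues and used to bound the AoI from below. A worst-case analogue in real-time systems is the equivalence of maximum data age and maximum reaction time \cite{Gunzel}.

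Thus, the identity \eqref{eq:dual} below is not new, and the three closed forms are due to \cite{MLCY}. What we add is the exact evaluation of the forward delay under two-way delay, and in particular the equality \eqref{eq:key} of the two stall probabilities.

\section{System Model and AoI Definition}\label{sec:model}

\subsection{System Model}
We use the model of \cite{MLCY}, in which slot $t$ is the interval $[t,t+1)$. Throughout, $0<\gamma,\mu\le1$, $\bar\gamma=1-\gamma$, and $\bar\mu=1-\mu$.

\subsubsection{Servers}
Requests pass through a \emph{controller server} and updates pass through a \emph{sampler server}. Each server has a buffer and works in order of arrival. Service times are independent and geometric on $\{1,2,\ldots\}$, with means $1/\gamma$ and $1/\mu$, respectively.

Equivalently, each server performs an independent \emph{trial} in every slot, with success probability $\gamma$ or $\mu$, respectively. A packet in service at time $t$ leaves at time $t+1$ if and only if its server's trial in slot $t$ succeeds. In particular, whatever has happened so far, the remaining service time of a packet has mean $1/\gamma$ at the controller server and $1/\mu$ at the sampler server.

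\subsubsection{Sampling}
When a request leaves the controller server at time $t$, an update with time stamp $t$ is generated and joins the sampler queue at time $t$. An update that leaves the sampler server at time $t$ is delivered at time $t$. Let $n^t$ be the number of updates at the sampler, in service or waiting. All quantities at time $t$ are recorded after the packet movements at time $t$.

\subsubsection{Policies}
Under $\ZWone$ and $\ZWtwo$, the system starts with one and two requests, respectively, and a new request is issued at the moment of each delivery. The $\Wone$ policy has an integer parameter $\beta\ge1$ and starts with one request. After the delivery of an update with service time $Y$, it pauses for $(\beta-Y)^+$ slots and then issues the next request.

\subsection{AoI Definition}\label{sec:aoi}
Let $U^t$ be the largest time stamp delivered by time $t$, with an arbitrary fixed value before the first delivery. The AoI and the average AoI are
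\begin{equation}
\delta^t=t-U^t,\qquad
\Delta=\lim_{\tau\to\infty}\frac1\tau\sum_{t=1}^{\tau}\delta^t .
\end{equation}
The following routine lemma allows us to work in steady state.

\begin{lemma}\label{lem:erg}
Under each of the three policies, the system has a stationary ergodic version indexed by $t\in\mathbb Z$. Almost surely, the limit $\Delta$ of the original system exists and equals the mean $\E[\delta^0]$ of this version.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:erg}.
\end{proof}

From now on, we consider the stationary version. Call the first update with a time stamp greater than $0$ the \emph{tagged update}, and let $F$ be its delivery time. Updates are delivered in order, so for every $k\ge0$,
\begin{equation}\label{eq:dual}
\delta^k\ge k\iff U^k\le0\iff F-1\ge k .
\end{equation}
Since $\delta^k$ has the same distribution as $\delta^0$, it follows that $\delta^0$ has the same distribution as $F-1$. Hence $\Delta=\E[F]-1$.

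Following the tagged update from time $0$, we write
\begin{equation}
F=W+X+Q+Y,
\end{equation}
where
\begin{itemize}
\item $W$ is the time until the controller server holds a request, with $W=0$ if it holds one at time $0$;
\item $X$ is the remaining service time of that request, at the end of which the tagged update is generated;
\item $Q$ is the time the tagged update spends in the sampler buffer;
\item $Y$ is its service time.
\end{itemize}
Because $\E[X]=1/\gamma$ and $\E[Y]=1/\mu$, we obtain
\begin{equation}\label{eq:main}
\Delta=\frac1\gamma+\frac1\mu-1+\E[W]+\E[Q].
\end{equation}
This step uses only linearity of expectation, so the dependence among the four terms plays no role. We refer to $W$ and $Q$ as the \emph{stalls}.

\section{Average AoI Analysis}\label{sec:analysis}
In this section, we evaluate the mean stalls in \eqref{eq:main} for each policy. The three derivations are independent of one another.

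\subsection{Zero-Wait-1: AoI Analysis}
With one active request, no update is buffered, so $Q=0$. The occupancy $n^t$ moves from $0$ to $1$ with probability $\gamma$ and back with probability $\mu$, so $\Pr(n^0=1)=\gamma/(\gamma+\mu)$. If $n^0=1$, then $W$ is a remaining service time at the sampler server, and otherwise $W=0$. Thus
\begin{equation}\label{eq:W1}
\E[W]=\frac{\gamma}{\mu(\gamma+\mu)}=\frac1\mu-\frac1{\gamma+\mu},
\end{equation}
and \eqref{eq:main} gives the following result.

\begin{theorem}[{\cite[Theorem~2]{MLCY}}]
For all $0<\gamma,\mu\le1$, almost surely,
\begin{equation}
\Delta^{\ZWone}=\frac2\mu+\frac{\mu}{\gamma(\mu+\gamma)}-1 .
\end{equation}
\end{theorem}

\subsection{Zero-Wait-2: AoI Analysis}\label{sec:zw2}
At time $t$, the system holds $n^t\in\{0,1,2\}$ updates and $2-n^t$ requests. Hence $n^t$ is a birth--death chain, whose moves $0\to1$, $1\to0$, $1\to2$, and $2\to1$ have probabilities $\gamma$, $\mu\bar\gamma$, $\gamma\bar\mu$, and $\mu$, respectively. The probabilities $\pi_j=\Pr(n^0=j)$ satisfy the balance equations
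\begin{equation}\label{eq:balance}
\gamma\pi_0=\mu\bar\gamma\,\pi_1,\qquad \gamma\bar\mu\,\pi_1=\mu\pi_2 .
\end{equation}
Therefore $(\pi_0,\pi_1,\pi_2)$ is proportional to $(\mu^2\bar\gamma,\ \gamma\mu,\ \gamma^2\bar\mu)$, and
\begin{equation}\label{eq:pi2}
\pi_2=\frac{\gamma^2\bar\mu}{\gamma\bar\mu(\gamma+\mu)+\mu^2}.
\end{equation}

\subsubsection{The First Stall}
The controller server is empty at time $0$ exactly when $n^0=2$. In that case, it receives a request as soon as the update in service is delivered. Hence $\E[W]=\pi_2/\mu$.

\subsubsection{The Second Stall}
If $n^0=0$, nothing is ahead of the tagged update and $Q=0$. If $n^0\in\{1,2\}$, then at time $W$ each server holds exactly one packet. Consider the first slot from then on in which at least one trial succeeds. The tagged update is buffered exactly when, in that slot, the controller's trial succeeds and the sampler's trial fails. This has probability $\gamma\bar\mu/(\mu+\gamma\bar\mu)$. By the second equation in \eqref{eq:balance},
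\begin{equation}\label{eq:key}
\Pr(Q>0)=\frac{\gamma\bar\mu(\pi_1+\pi_2)}{\mu+\gamma\bar\mu}
=\frac{\mu\pi_2+\gamma\bar\mu\,\pi_2}{\mu+\gamma\bar\mu}=\pi_2 .
\end{equation}
A buffered update waits for one remaining service time at the sampler server. Hence $\E[Q]=\pi_2/\mu$ as well.

Inserting the two mean stalls into \eqref{eq:main} gives \eqref{eq:intro}. Together with \eqref{eq:pi2}, this proves the main theorem.

\begin{theorem}[{\cite[Theorem~3]{MLCY}}]\label{thm:zw2}
For all $0<\gamma,\mu\le1$, almost surely,
\begin{equation}
\Delta^{\ZWtwo}=\frac1\gamma+\frac1\mu-1
+\frac{2\gamma^2\bar\mu}{\mu\big(\gamma\bar\mu(\gamma+\mu)+\mu^2\big)} .
\end{equation}
\end{theorem}

By \eqref{eq:intro} and \eqref{eq:W1}, $\ZWtwo$ is at least as good as $\ZWone$ exactly when $2\pi_2\le\gamma/(\gamma+\mu)$. Using \eqref{eq:pi2} and clearing denominators, we obtain the comparison in \cite[Corollary~1]{MLCY} as a single inequality.\footnote{For $\mu<1$, solving this inequality for $\gamma$ gives $\gamma\le\mu\big(-\bar\mu+\sqrt{\bar\mu(5-\mu)}\big)/(2\bar\mu)$. The denominator $2+\bar\mu$ in \cite[Corollary~1]{MLCY} appears to be a misprint for $2\bar\mu$.}

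\begin{corollary}\label{cor:compare}
$\Delta^{\ZWtwo}\le\Delta^{\ZWone}$ if and only if $\gamma\bar\mu(\gamma+\mu)\le\mu^2$.
\end{corollary}

\begin{remark}
The argument also gives the stationary AoI distribution under $\ZWtwo$. Let $X\sim\mathrm{Geo}(\gamma)$ and $Y,Y',Y''\sim\mathrm{Geo}(\mu)$ be independent. Once each server holds one packet, the tagged update enters service when both have finished. Hence $\delta^0+1$ is distributed as the mixture of
\[
X+Y,\quad \max\{X,Y'\}+Y,\quad Y''+\max\{X,Y'\}+Y
\]
with weights $\pi_0$, $\pi_1$, and $\pi_2$.
\end{remark}

\subsection{Wait-1: AoI Analysis}
There is at most one active request, so again $Q=0$. The following lemma gives the remaining term.

\begin{lemma}\label{lem:wait}
Under the $\Wone$ policy,
\begin{equation}\label{eq:Wwait}
\E[W]=\beta+\frac1\mu+
\frac{\frac{\beta(\beta+1)}2-\big(\beta+\frac1\mu\big)\big(\beta+\frac1\gamma\big)}
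{\beta+\frac1\gamma+\frac{\bar\mu^\beta}{\mu}} .
\end{equation}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:wait}.
\end{proof}

We multiply the numerator and denominator of the last fraction by $2\gamma\mu$ and insert the result into \eqref{eq:main}.

\begin{theorem}[{\cite[Theorem~4]{MLCY}}]
For all $0<\gamma,\mu\le1$ and all integers $\beta\ge1$, almost surely,
\begin{align}
\Delta^{\Wone}={}&\frac{\beta\mu(-\beta\gamma+\gamma-2)-2(\beta\gamma+1)}
{2\big(\gamma(\bar\mu^\beta+\beta\mu)+\mu\big)}\nonumber\\
&+\beta+\frac1\gamma+\frac2\mu-1 .
\end{align}
\end{theorem}

\section{Numerical Results}\label{sec:num}
Table~\ref{tab:stalls} evaluates the above expressions for the two zero-wait policies at $\mu=1/2$. The second active request shortens the stall $W$, but it creates a stall $Q$ with the same mean as the shortened one. It therefore lowers the AoI only if it cuts $\E[W]$ by more than half. This happens for $\gamma=1/4$ and fails for $\gamma=1$. The tie at $\gamma=1/2$ is the equality case of Corollary~\ref{cor:compare}.

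\begin{table}[t]
\centering
\caption{Exact mean stalls and average AoI for $\mu=1/2$.}
\label{tab:stalls}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|ccc|ccc}
\hline
 & \multicolumn{3}{c|}{Zero-Wait-1} & \multicolumn{3}{c}{Zero-Wait-2}\\
$\gamma$ & $\E[W]$ & $\E[Q]$ & $\Delta$ & $\E[W]$ & $\E[Q]$ & $\Delta$\\
\hline
$1/4$ & $2/3$ & $0$ & $17/3$ & $2/11$ & $2/11$ & $59/11$\\
$1/2$ & $1$ & $0$ & $4$ & $1/2$ & $1/2$ & $4$\\
$1$ & $4/3$ & $0$ & $10/3$ & $1$ & $1$ & $4$\\
\hline
\end{tabular}
\end{table}

\section{Conclusions}\label{sec:concl}
We gave a short proof of the $\ZWtwo$ formula of \cite{MLCY} by following one update forward from a fixed slot. The average AoI is $1/\gamma+1/\mu-1$ plus two mean stalls, and a balance equation shows that each of them equals $\pi_2/\mu$. The same decomposition gave the $\ZWone$ and $\Wone$ formulas.

Apart from stationarity, the derivation of \eqref{eq:main} uses only memoryless service and in-order delivery. It may therefore also be useful for policies that combine pipelining with waiting.

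\appendices
\section{Proof of Lemma~\ref{lem:erg}}\label{app:erg}
We use two textbook facts \cite[Chapter~6]{Durrett}. First, a stationary irreducible finite Markov chain is ergodic, whether or not it is periodic. Second, by Birkhoff's theorem, the time averages of a nonnegative measurable function of a stationary ergodic sequence converge almost surely to its mean.

Under the zero-wait policies, define the configuration as $\sigma^t=n^t$. Under $\Wone$, let $\sigma^t$ also record whether the controller server is busy, and the time since the latest sample, capped at $\beta$. In each case, $\sigma^t$ takes finitely many values, and $\sigma^{t+1}$ is determined by $\sigma^t$ and the trials of slot $t$.

Whenever a new update goes directly into service, the configuration takes one and the same value $\sigma^*$. This happens at the first update. It also happens again, from any later configuration, if all trials succeed for long enough. Hence $\sigma^t$ is an irreducible chain on the configurations reachable from $\sigma^*$. The same is true of $\sigma^t$ paired with the trials of slot $t$, where outcomes of probability zero are omitted. We take the two-sided stationary version of this paired chain, which is ergodic.

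The past of the paired chain determines the times at which updates were generated, and $U^t$ is the $(n^t+1)$th most recent of these times up to and including $t$. Thus $\delta^t$ is a time-invariant function of the past, and its time average converges almost surely to $\E[\delta^0]$.

This convergence also holds given the event $\{\sigma^0=\sigma^*\}$, which has positive probability. Given this event, the stationary system evolves as the original system does from its first update. If the two are driven by the same trials, their ages agree from the second delivery on, so their time averages have the same limit. \hfill$\square$

\section{Proof of Lemma~\ref{lem:wait}}\label{app:wait}
Let $W^t$ be the time from $t$ until the controller server holds a request, so that $W=W^0$. The sampling instants divide time into independent, identically distributed cycles. A cycle whose update has service time $Y$ begins with $C=\max\{Y,\beta\}$ slots without a request, in which $W^t$ takes the values $C,C-1,\ldots,1$. It ends with one request service time, during which $W^t=0$.

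By ergodicity, $\E[W]$ is the time average of $W^t$. The strong law of large numbers, applied to the cycles, therefore gives
\begin{equation}\label{eq:rr}
\E[W]=\frac{\E[C(C+1)/2]}{\E[C]+1/\gamma}.
\end{equation}
With probability $\bar\mu^\beta$ we have $Y>\beta$, and then $C=\beta+Y'$ with $Y'\sim\mathrm{Geo}(\mu)$. Otherwise $C=\beta$. Since $\E[Y'(Y'+1)/2]=1/\mu^2$,
\begin{align*}
\E[C]&=\beta+\frac{\bar\mu^\beta}{\mu},\\
\E\Big[\frac{C(C+1)}2\Big]&=\frac{\beta(\beta+1)}2+\Big(\beta+\frac1\mu\Big)\frac{\bar\mu^\beta}{\mu}.
\end{align*}
Inserting these into \eqref{eq:rr} and separating the term $\beta+1/\mu$ gives \eqref{eq:Wwait}. \hfill$\square$

\end{document}
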